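\documentclass{amsart}
\usepackage{amssymb, enumitem}
\setenumerate[1]{label=(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Acal{\mathcal{A}}
\def\Fcal{\mathcal{F}}
\def\Gcal{\mathcal{G}}
\def\Lcal{\mathcal{L}}
\def\d{\mathrm{d}}

\title{Supercluster exponents for the addition--shattering process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ units of mass divided into monomers and islands. An island of size $k$ absorbs a monomer at a rate proportional to $k^a$, and is shattered by one at a rate proportional to $\lambda k^{a-1}$, until no monomer is left. Brilliantov, Otieno and Krapivsky predicted that for $1\le\lambda\le 2-a$ the final number of islands is sublinear in $N$. We prove this and determine the exponent in the whole range. For $1<\lambda\le2-a$ there remain $N^{a+o(1)}$ islands, whatever the value of $\lambda$, while nearly all the mass lies in a bounded number of macroscopic ones. For $\lambda=1$ the number of islands is of order $N/(\log N)^{1/(1-a)}$ if $a<1$, and of order $N^{4/5}$, with an explicit limit law, if $a=1$.
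\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{An aggregation model with shattering}

This paper is about a model of aggregation and fragmentation studied by Krapivsky, Otieno and Brilliantov~\cite{KOB,BOK,OBK}. A closed, well-mixed system contains $N$ units of mass. Clusters of size one are called \emph{monomers}, and larger clusters are called \emph{islands}. Only monomers move, so every reaction involves one of them. Two monomers may form an island of size two. A monomer that meets an island of size $k$ either sticks to it, with rate constant $k^a$, or shatters it into $k$ monomers, with rate constant $\lambda k^{a-1}$. Here $0\le a\le1$ and $\lambda>0$. These are the exponents for which the two reactions move comparable amounts of mass at every size.

The system starts with $N$ monomers, and it \emph{jams} when the last monomer disappears. We ask how many islands there are at that moment and how the mass is shared between them. The final number of islands is denoted by $I_N$.

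\subsection*{Rate equations and supercluster states}

Aggregation models are mostly studied through their rate equations, which describe the limit $N\to\infty$ on a fixed time interval. Here all rates are proportional to the density of monomers, and it is customary to absorb this factor into the clock~\cite{BK,KOB}. The densities $c_k$ of clusters of size $k$ then solve
\begin{equation}\label{eq:rate}
\begin{cases}
c_1'=-2c_1+(\lambda-1)\sum_{k\ge2}k^ac_k,&\\
c_k'=(k-1)^ac_{k-1}-(k^a+\lambda k^{a-1})c_k&\text{for } k\ge2.
\end{cases}
\end{equation}
For $\lambda<1$ these equations predict a jam with of the order of $N$ islands. For $\lambda>2-a$ they have a stationary solution, with $c_k$ of order $k^{-a-\lambda}$. In between neither happens: $c_1$ never reaches zero, and the stationary profile has infinite mass. Thus for $1\le\lambda\le2-a$ the rate equations do not tell how a finite system ends.

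This range was singled out by Brilliantov, Otieno and Krapivsky~\cite{BOK}, who called the resulting final states \emph{supercluster states}. The analysis was continued in~\cite{OBK}, and similar states were found in a model with chipping by Dyachenko, Matveev and Krapivsky~\cite{DMK}. According to~\cite{BOK,OBK}, the jam is caused by fluctuations that are too large for the usual Gaussian expansion, and $I_N$ is sublinear, with a critical exponent $\delta$ defined by $I_N\approx N^\delta$. The approach there is a scaling ansatz supported by simulations, and it gives $\delta=4/5$ when $a=1$. For $a<1$ and $\lambda>1$ we know of no formula for $\delta$, proved or conjectured. Nor do we know of a rigorous result on the final state at any point of the supercluster range.

\subsection*{Overview and discussion of the results}

The range $1\le\lambda\le2-a$ splits into three regimes.
\begin{description}
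\item[Main regime $a<1$, $1<\lambda\le2-a$] we have $I_N=N^{a+o(1)}$, and all but an arbitrarily small fraction of the mass lies in islands of size of order $N$;
\item[Edge $a<1$, $\lambda=1$] we have $I_N\sim N\,(4b/\log N)^b$, where $b=1/(1-a)$;
\item[Corner $a=\lambda=1$] the variable $N^{-4/5}I_N$ converges in law to $(2G^2/5)^{1/5}$, where $G$ is a standard Gaussian variable.
\end{description}

So $\delta$ equals $a$, $1$ and $4/5$ respectively, and $I_N$ is sublinear in each case. The third statement confirms the exponent of~\cite{BOK} and adds the limit law. The first is our main result, and it shows that the corner is not typical. In the main regime the exponent does not depend on $\lambda$, and the final state has no single characteristic size: the mean size of an island is $N^{1-a+o(1)}$, but a typical unit of mass belongs to a macroscopic island.

\subsection*{A cascade from the largest islands to the smallest}

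Here is an informal explanation of the value $\delta=a$. When $\lambda>1$, an island releases on average more monomers than it absorbs. A large population of islands is therefore a reliable source of monomers. The system can only jam if these sources are outweighed by a few islands which happen not to shatter, and a few islands absorb at most about $N^a$ monomers per unit of time. This suggests $\delta\le a$. The proof consists of a mass balance at each scale and a maximum principle over scales.

In the other direction, suppose that $m$ islands of size $k$ are present shortly before the jam. They shatter one at a time, and each shattering puts $k$ units of mass back in circulation. Between two shatterings a newborn island has time to reach size $k/m^b$. We show that as a result, about $m^b$ islands of this size are present at the jam. The map
\[ (m,k)\longmapsto(m^b,\,k/m^b) \]
preserves the product $mk^a$. Iterating it from $k\approx N$ down to $k\approx1$ produces about $N^a$ islands.

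\subsection*{Organization of the paper}

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:clock} constructs the process in the auxiliary clock and collects basic estimates, two of which are proved in Appendix~\ref{app}. The upper and lower bounds in the main regime occupy Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:one} treats $\lambda=1$, and Section~\ref{sec:conj} discusses what remains open.

\section{Main results}\label{sec:results}

\subsection{Notation}

The parameters $a\in[0,1]$ and $\lambda\ge1$ are fixed, and $N$ is assumed large whenever needed. We set $\Lambda=(\log N)^2$ and, when $a<1$, $b=1/(1-a)$. The letters $c,C$ denote positive constants that do not depend on $N$ and may change from line to line. An event holds \emph{with high probability} if its probability tends to one as $N\to\infty$. We write $o_\P(x_N)$ and $O_\P(x_N)$ for random variables whose ratio to $x_N$ tends to zero in probability, respectively is tight. Convergence in law is denoted by $\Rightarrow$. A \emph{dyadic} number is one of $1,2,4,\ldots$

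\subsection{Model and main results}

A state is a sequence $n=(n_k,k\ge1)$ of non-negative integers with $\sum_kkn_k=N$. With $e_k$ the $k$th unit vector, the process starts from $Ne_1$ and has the transitions
\begin{equation}\label{eq:model}
n\longrightarrow\begin{cases}
n-2e_1+e_2&\text{at rate } n_1(n_1-1)/N,\\
n-e_1-e_k+e_{k+1}&\text{at rate } k^an_1n_k/N,\quad k\ge2,\\
n-e_k+ke_1&\text{at rate } \lambda k^{a-1}n_1n_k/N,\quad k\ge2.
\end{cases}
\end{equation}
We call them births, growth steps and shatterings. The set $\{n_1=0\}$ is absorbing and can be reached from every state, so it is reached almost surely. Let $n^*$ be the final state and $I_N=\sum_kn^*_k$.

\begin{theorem}[Main regime]\label{thm:main}
If $0\le a<1$ and $1<\lambda\le2-a$, then $\log I_N/\log N\to a$ in probability.
\end{theorem}

The upper bound is part of a more precise statement, which holds for every $\lambda>1$. For real $\ell\ge1$ let
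\[ Q(\ell)=\sum_{j>\ell}j^an_j^*\quad\text{and}\quad W(\ell)=\sum_{j\le\ell}jn^*_j. \]

\begin{theorem}[Condensation]\label{thm:cond}
Let $0\le a<1$ and $\lambda>1$. For every $\eta>0$,
\begin{equation}\label{eq:Qbound}
\sup_{\ell\ge1}\ \ell^\eta Q(\ell)=O_\P(N^{a+\eta}).
\end{equation}
Consequently $I_N=O_\P(N^{a+\eta})$, and for every $\varepsilon>0$,
\begin{equation}\label{eq:cond}
\lim_{\xi\to0}\ \limsup_{N\to\infty}\ \P\big(W(\xi N)>\varepsilon N\big)=0.
\end{equation}
\end{theorem}

The next two results cover the rest of the supercluster range.

\begin{prop}[Edge]\label{prop:edge}
If $0\le a<1$ and $\lambda=1$, then $I_N(\log N)^b/N\to(4b)^b$ in probability.
\end{prop}

\begin{theorem}[Corner]\label{thm:corner}
If $a=\lambda=1$, then $N^{-4/5}I_N\Rightarrow(2G^2/5)^{1/5}$, where $G$ is a standard Gaussian variable.
\end{theorem}

\section{Analysis of the time-changed process}\label{sec:clock}

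Dividing all rates in~\eqref{eq:model} by $n_1/N$ does not affect the jump chain, and so does not affect the law of $n^*$. We work with the divided rates from now on. Births occur at rate $n_1-1$, and each island of size $j$ grows at rate $j^a$ and shatters at rate $\lambda j^{a-1}$. This goes on until $\sigma=\inf\{t:n_1(t)=0\}$, and $n^*=n(\sigma)$.

In this clock the life of an island does not depend on the rest of the system. We may therefore draw the lives in advance, as is done for general branching processes~\cite{Jagers}. For $j\ge2$ let
\[ q_j=j^a(1+\lambda/j)\quad\text{and}\quad p_j=\prod_{l=2}^{j-1}\frac l{l+\lambda},\quad\text{so that}\quad cj^{-\lambda}\le p_j\le Cj^{-\lambda}. \]
Take a Poisson process $\Pi$ of rate one, exponential variables $E_{i,j}$ of mean one, and integer variables $Z_i\ge2$ with $\P(Z_i\ge j)=p_j$, all independent. The $i$th island to be born visits the sizes $2,\ldots,Z_i$, stays for a time $E_{i,j}/q_j$ at size $j$, and then shatters. The number of births up to time $t$ is
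\[ B(t)=\Pi(A(t)),\quad\text{where}\quad A(t)=\int_0^{t\wedge\sigma}(n_1(s)-1)\,\d s, \]
and $n_1$ is $N$ minus the total size of the islands. An island has size $0$ before its birth and after it shatters. It is convenient to let the existing islands continue their lives after $\sigma$, with no further births.

Let $(\Fcal_t)$ be the filtration generated by the sizes of the labeled islands. Given $\Fcal_s$, the islands alive at time $s$ evolve as independent Markov chains. Also, the event $\{i\le B(\sigma)\}$ is determined by $\Pi$ and the first $i-1$ lives. Hence Wald's identity applies to sums over all islands ever born.

The next two lemmas are routine, and we prove them in Appendix~\ref{app}. Let $N_*=N^{\lambda+1}$.

\begin{lemma}\label{lem:good}
We have $\E A(\sigma)=\E B(\sigma)\le CN^\lambda$ and $\E\sigma\le CN^\lambda\log N$. Moreover, the event $\Gcal$ on which the following properties are satisfied holds with high probability:
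\begin{enumerate}
\item $\sigma$, $A(\sigma)$ and $B(\sigma)$ are at most $N_*$;
\item\label{g:E} for $i\le N_*$ and $2\le j\le k\le N$, we have $E_{i,j}\le\Lambda$ and $\sum_{l=j}^kE_{i,l}\ge\frac12(k-j+1)-\Lambda$;
\item\label{g:Z} for every interval of integers $J\subset[1,N_*]$ and every $2\le j\le N_*$,
\[ \tfrac12|J|p_j-\Lambda\le\#\{i\in J:Z_i\ge j\}\le2|J|p_j+\Lambda; \]
\item\label{g:B} for $0\le s\le t\le\sigma$,
\[ \tfrac12(A(t)-A(s))-\Lambda\le B(t)-B(s)\le2(A(t)-A(s))+\Lambda. \]
\end{enumerate}
\end{lemma}

For $a<1$, an island of size $\ell$ evolves on the time scale $\ell^{1-a}$. We set
\[ \kappa=2(1+\lambda)\quad\text{and}\quad u_\ell=\ell^{1-a}/(4\kappa). \]

\begin{lemma}\label{lem:growth}
Let $a<1$. On $\Gcal$, any island that has size $j\ge2$ at a time $t\le\sigma$ has the following properties:
\begin{enumerate}
\item\label{f:gain} for every $v\ge0$, its size at time $t-v$ is at least $j-\kappa vj^a-3\Lambda$;
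\item\label{f:half} if $j\ge\ell\ge12\Lambda$, its size is at least $j/2$ throughout $[t-u_\ell,t]$, and in particular $t\ge u_\ell$;
\item\label{f:age} its age $v$ at time $t$ satisfies $j\le\max(6\Lambda,(2\kappa v)^b)$ and $v\le b\Lambda j^{1-a}$.
\end{enumerate}
\end{lemma}

We now quantify the fact that islands are sources of monomers when $\lambda>1$. Consider a set $\Acal$ of islands, a threshold $k\ge2$ and times $s\le t$. Count $+j$ for each shattering of an island of $\Acal$ at size $j$ during $(s,t]$, and $-1$ for each growth step of an island of $\Acal$ during $(s,t]$. Let $\Delta_{\le k}(s,t)$ be the total over the reactions in which the island has size at most $k$ beforehand, and $\Delta_{>k}(s,t)$ the total over the others. Let $P(r)$ be the sum of $j^a$ over the islands of $\Acal$ that have a size $j\in[2,k]$ at time $r$.

\begin{lemma}\label{lem:release}
Let $a<1$, $\lambda>1$ and $\gamma=(\lambda-1)/2$.
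\begin{enumerate}
\item\label{r:small} Let $s$ be a finite stopping time. Let $\Acal$ be either the set of all islands or an $\Fcal_s$-measurable set of islands alive at time $s$. Then for $x>0$,
\[ \P\Big(\exists\, t\ge s:\ \Delta_{\le k}(s,t)<\gamma\int_s^tP(r)\,\d r-Ckx\ \Big|\ \Fcal_s\Big)\le e^{-x}, \]
where $C$ depends only on $\lambda$.
\item\label{r:large} On $\Gcal$, for all $\Acal$, $k$ and $s\le\sigma$, we have $\Delta_{>k}(s,\sigma)\ge-\big(\kappa(\sigma-s)+3\Lambda\big)Q(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon=\gamma/(\lambda+1)$ and $\theta=\varepsilon/k$. For $|y|\le k$ we have $e^{-\theta y}-1\le-\theta y+\varepsilon\theta|y|$. So for $j\le k$,
\[ j^a(e^\theta-1)+\lambda j^{a-1}(e^{-\theta j}-1)\le\theta j^a\big(1-\lambda+\varepsilon(1+\lambda)\big)=-\theta\gamma j^a. \]
Therefore $\exp(-\theta\Delta_{\le k}(s,t)+\theta\gamma\int_s^tP)$ is a supermartingale in $t\ge s$, and the maximal inequality gives~\ref{r:small} with $C=1/\varepsilon$.

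An island that shatters during $(s,\sigma]$ releases more than it ever absorbed through growth steps, so its contribution to $\Delta_{>k}(s,\sigma)$ is non-negative. An island alive at time $\sigma$, with size $j$, contributes nothing if $j\le k$. If $j>k$ it contributes at least $-\kappa(\sigma-s)j^a-3\Lambda$, by Lemma~\ref{lem:growth}\ref{f:gain}. Summing gives~\ref{r:large}.
\end{proof}

\section{Condensation}\label{sec:upper}

In this section $a<1$ and $\lambda>1$. Theorem~\ref{thm:cond} rests on two inequalities that involve only the final state. The first concerns large sizes and the second small ones.

\begin{lemma}\label{lem:large}
There is $C_0=C_0(a,\lambda)$ such that, for all fixed $R,z\ge1$, the following holds with probability at least $1-C_0e^{-z}-o(1)$. For every dyadic $\ell\in[(12\Lambda)^b,N]$,
\begin{equation}\label{eq:large}
Q(\ell)\le C_0\big(\ell^{a-1}W(\ell)+Q(R\ell)+R\ell^ax_\ell\big),\quad\text{where } x_\ell=z+(\lambda+1)\log(N/\ell).
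\end{equation}
\end{lemma}

\begin{lemma}\label{lem:small}
For any deterministic $k=k(N)\ge2$, with high probability $Q(1)\le C\Lambda^2(Q(k)+k)$.
\end{lemma}

We first deduce the theorem, and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Since $Q$ is non-increasing and vanishes on $[N,\infty)$, it suffices to prove~\eqref{eq:Qbound} for small $\eta$ and with the supremum over dyadic numbers. Let
\[ \omega(\eta)=\sum_{i\ge0}2^{-i(1-a)}\big(2^{\eta(i+1)}-1\big), \]
which tends to $0$ with $\eta$. Take $\eta<1-a$ so small that $C_0\omega(\eta)\le1/4$, and then a dyadic $R$ with $C_0R^{-\eta}\le1/4$. Let $\Phi$ be the maximum of $\ell^\eta Q(\ell)$ over dyadic $\ell$, and from now on let $\ell$ be a point where it is attained. Note that $\ell<N$.

Suppose that $\ell\ge(12\Lambda)^b$. By maximality, $Q(R\ell)\le R^{-\eta}Q(\ell)$. Grouping the sizes $2\le j\le\ell$ into the classes $(2^{-i-1}\ell,2^{-i}\ell]$ and using maximality again,
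\[ \ell^{a-1}W(\ell)\le\sum_{i\ge0:\,2^{i+1}\le\ell}2^{-i(1-a)}\big(Q(2^{-i-1}\ell)-Q(\ell)\big)\le\omega(\eta)Q(\ell). \]
Thus~\eqref{eq:large} gives $Q(\ell)\le2C_0R\ell^ax_\ell$. As $y^{a+\eta}\log(1/y)$ is bounded on $(0,1]$, we get $\Phi\le CzN^{a+\eta}$.

Suppose instead that $\ell<(12\Lambda)^b$. Apply Lemma~\ref{lem:small} with the dyadic number $k\in[N^{\eta/2},2N^{\eta/2})$:
\[ \Phi\le\ell^\eta Q(1)\le C\Lambda^{2+b}(k^{-\eta}\Phi+k). \]
For large $N$ this forces $\Phi\le N^\eta$. Since $z$ is arbitrary, \eqref{eq:Qbound} follows.

Finally, $I_N\le Q(1)$, and
\[ W(\xi N)\le\sum_{\text{dyadic } j<\xi N}(2j)^{1-a}Q(j)\le C\Phi\,(\xi N)^{1-a-\eta}, \]
which gives~\eqref{eq:cond}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Fix $\ell$ as in the statement, and put $u=u_\ell$ and $k=R\ell$. For $s\in\frac u2\N$, let $\Acal_s$ be the set of islands of size greater than $\ell/2$ at time $s$.

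An island exceeds size $\ell/2$ with probability at most $C\ell^{-\lambda}$. The expected time it spends above this size is $\sum_{j>\ell/2}p_j/q_j\le C\ell^{1-a-\lambda}$. So the expected number of sets $\Acal_s$ that contain it is at most $C\ell^{-\lambda}$. By Wald's identity and Lemma~\ref{lem:good}, the expected number of non-empty sets $\Acal_s$ is at most $C(N/\ell)^\lambda$.

Apply Lemma~\ref{lem:release}\ref{r:small} with $x=x_\ell$ to each non-empty $\Acal_s$. The probability that the exceptional event occurs for some $\ell$ and $s$ is at most
\[ \sum_{\text{dyadic }\ell\le N}C(N/\ell)^\lambda e^{-x_\ell}\le Ce^{-z}. \]
Assume that it does not occur, and that $\Gcal$ holds.

We may suppose that $Q(\ell)>0$. Then $\sigma\ge u$ by Lemma~\ref{lem:growth}\ref{f:half}, and we pick $s\in\frac u2\N$ in $[\sigma-u,\sigma-u/2]$. By the same lemma, an island of final size $j>\ell$ has size at least $j/2$ throughout $[s,\sigma]$, and in particular belongs to $\Acal=\Acal_s$. This has two consequences. First, $P(r)\ge\frac12(Q(\ell)-Q(k))$ for $r\in[s,\sigma]$. Second, the mass of $\Acal$ at time $\sigma$ is at least $N-W(\ell)$, while at time $s$ it is at most $N$.

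The mass lost by $\Acal$ during $(s,\sigma]$ is $\Delta_{\le k}(s,\sigma)+\Delta_{>k}(s,\sigma)$. Since $3\Lambda\le\kappa u$, the two parts of Lemma~\ref{lem:release} give
\[ W(\ell)\ge\frac{\gamma u}4\big(Q(\ell)-Q(k)\big)-Ckx_\ell-2\kappa uQ(k). \]
Dividing by $u$ yields~\eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $\Acal$ be the set of all islands. On $\Gcal$ there are at most $NN_*$ reactions up to time $\sigma$. Apply Lemma~\ref{lem:release}\ref{r:small} with $x=\Lambda$, at time $0$ and at each of the first $NN_*$ reaction times, stopped at $\sigma$. Any $r\le\sigma$ can be compared with the last of these times in $[0,r]$. So with high probability
\[ \Delta_{\le k}(r,\sigma)\ge\gamma\int_r^\sigma P-Ck\Lambda\quad\text{for all } r\in[0,\sigma]. \]
Assume this and $\Gcal$. Let $U=[\max(\sigma-u_1,0),\sigma]$, and note that $u_1\le1/16$. Since $n_1(\sigma)=0$,
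\[ n_1(r)+\Delta_{\le k}(r,\sigma)+\Delta_{>k}(r,\sigma)=2\big(B(\sigma)-B(r)\big). \]
Put $D=C\Lambda(Q(k)+k)$ with $C$ large. Lemmas~\ref{lem:good}\ref{g:B} and~\ref{lem:release}\ref{r:large} then give, for $r\in U$,
\[ n_1(r)+\gamma\int_r^\sigma P\le\tfrac14\sup_Un_1+D. \]
Hence $\sup_Un_1\le2D$ and $\gamma\int_UP\le2D$, and at most $D$ islands are born during $U$.

If $0\in U$, then $Q(1)\le N=n_1(0)\le2D$ and we are done. Otherwise $U$ has length $u_1$, and $P(r)\le CD$ for some $r\in U$. Consider an island of final size $j\le k$. If $j\ge12\Lambda$, it contributes at least $j^a/2$ to $P(r)$, by Lemma~\ref{lem:growth}\ref{f:half}. If $j<12\Lambda$, then $j^a\le12\Lambda$, and the island either contributes at least $1$ to $P(r)$ or is born during $U$. Thus $Q(1)-Q(k)\le12\Lambda(P(r)+D)\le C\Lambda D$.
\end{proof}

\section{Asymptotic number of islands}\label{sec:lower}

We now prove the lower bound in Theorem~\ref{thm:main}. It is trivial for $a=0$, so we assume that $0<a<1$ and $1<\lambda\le2-a$. For dyadic $k$, let $\nu(k)$ be the number of islands with final size in $[k,2k)$. For $t\le\sigma$ and $\ell\ge2$, let
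\[ W_t(\ell)=\sum_{1\le j\le\ell}jn_j(t)\quad\text{and}\quad T_\ell=\Lambda^2\ell^{1-a}. \]
Note that $W_t(\ell)$ includes the monomers. The proof has two steps. Both rely on the fact that mass which circulates among the sizes up to $\ell$ shortly before the jam leaves a trace in the final state.

\begin{lemma}\label{lem:trace}
There is a constant $C_1$ such that on $\Gcal$ the following holds for all $2\le\ell\le N$.
\begin{enumerate}
\item\label{t:surv} Let $k\in[\ell,N]$, and let $J$ be the set of islands born during $(\sigma-3T_k,\sigma-T_\ell]$. At least $c|J|k^{-\lambda}\Lambda^{-2b\lambda}-\Lambda$ islands have final size greater than $\ell$.
\item\label{t:dep} Suppose that $\sigma\ge2T_\ell$ and that, for some $m\ge\Lambda^{C_1}$,
\begin{equation}\label{eq:circ}
\int_{\sigma-2T_\ell}^{\sigma-T_\ell}W_t(\ell)\,\d t\ge m\ell^{2-a}.
\end{equation}
Then $\nu(k)\ge m\Lambda^{-C_1}$ for some dyadic $k\ge\ell/2$.
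\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\lfloor(6\kappa T_k)^b\rfloor+1$, so that $L\le C\Lambda^{2b}k\le N_*$. By Lemma~\ref{lem:growth}\ref{f:age}, no island of $J$ reaches size $L$ by time $\sigma$. Those with $Z_i\ge L$ are therefore alive at time $\sigma$. Their age is at least $T_\ell>b\Lambda\ell^{1-a}$, so their size exceeds $\ell$. The labels in $J$ are consecutive, and~\ref{t:surv} follows from Lemma~\ref{lem:good}\ref{g:Z}.

For~\ref{t:dep}, define $J$ with $k=\ell$. By Lemma~\ref{lem:growth}\ref{f:age}, every island that contributes to the integral belongs to $J$, and island $i$ contributes at most $b\Lambda\min(Z_i,\ell)^{2-a}$. By Lemma~\ref{lem:good}\ref{g:Z}, and because $\lambda\le2-a$,
\[ \sum_{i\in J}\min(Z_i,\ell)^{2-a}\le C\sum_{\text{dyadic } j\in[2,\ell]}j^{2-a}\big(|J|j^{-\lambda}+\Lambda\big)\le C\Lambda\big(|J|\ell^{2-a-\lambda}+\ell^{2-a}\big). \]
The monomers contribute at most $T_\ell+2|J|+2\Lambda$, by Lemma~\ref{lem:good}\ref{g:B}. Altogether $m\le C\Lambda^2(|J|\ell^{-\lambda}+1)$. If $C_1$ is large, part~\ref{t:surv} now provides at least $cm\Lambda^{-2-2b\lambda}$ islands of final size greater than $\ell$. They occupy at most $\Lambda$ dyadic classes, and the claim follows.
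\end{proof}

\subsection{First step}

Theorem~\ref{thm:cond} provides one very large island. We show that there is a positive power of $N$ of islands which are nearly as large.

\begin{lemma}\label{lem:start}
Let $y\in(0,1)$ and $\varepsilon=a(1-y)/4$. With high probability, $\nu(k)\ge N^\varepsilon$ for some dyadic $k\ge N^y/2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cond}, with high probability some island has final size $K\ge N/\Lambda$. Assume this and $\Gcal$, and suppose that the conclusion fails. Let $\ell=N^y$ and $T=T_\ell$. Then at most $\Lambda N^\varepsilon$ islands have final size greater than $\ell$. Since $2T\le u_K$, we have $\sigma\ge2T$, and the large island has size at least $K/2>\ell$ throughout $U=[\sigma-2T,\sigma-T]$.

We first count the shatterings at sizes greater than $\ell$ during $U$. Let $k\in\{\ell,2\ell,4\ell,\ldots\}$ with $k\le N$. By Lemma~\ref{lem:growth}\ref{f:age}, an island that shatters during $U$ at a size in $(k,2k]$ belongs to the set $J$ of Lemma~\ref{lem:trace}\ref{t:surv}. That lemma gives $|J|k^{-\lambda}\le\Lambda^CN^\varepsilon$. By Lemma~\ref{lem:good}\ref{g:Z}, there are at most $C|J|k^{-\lambda}+\Lambda$ such islands. Summing over $k$, we find at most $\Lambda^CN^\varepsilon$ shatterings in all.

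So $U$ contains an open interval of length $v\ge\Lambda^{-C}N^{-\varepsilon}T$ during which no island of size greater than $\ell$ shatters. On this interval $W_t(\ell)$ is non-increasing, and it drops by one at each growth step of the large island. By Lemma~\ref{lem:good}\ref{g:E}, these steps are at most $\Lambda(K/2)^{-a}$ apart. Since $vN^a$ is at least a positive power of $N$, the second half of the interval contains at least $\Lambda^{-C}vN^a$ of them. As $W_t(\ell)\ge0$, it follows that $W_t(\ell)\ge\Lambda^{-C}vN^a$ on the first half. Therefore
\[ \int_UW_t(\ell)\,\d t\ge\Lambda^{-C}v^2N^a\ge\Lambda^{-C}N^{a-2\varepsilon}\ell^{2-2a}=\Lambda^{-C}N^{2\varepsilon}\ell^{2-a}. \]
Lemma~\ref{lem:trace}\ref{t:dep} gives $\nu(k)\ge\Lambda^{-C}N^{2\varepsilon}>N^\varepsilon$ for some dyadic $k\ge\ell/2$, a contradiction.
\end{proof}

\subsection{Second step}

We now pass from one scale to a smaller one. For a real random variable $V$, let $\Lcal(V,h)=\sup_x\P(V\in[x,x+h])$. The Kolmogorov--Rogozin inequality~\cite{Rogozin} states that for independent $V_1,\ldots,V_r$ and $h>0$,
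\begin{equation}\label{eq:KR}
\Lcal(V_1+\cdots+V_r,h)\le C\Big(\sum_i\big(1-\Lcal(V_i,h)\big)\Big)^{-1/2},
\end{equation}
with a universal constant $C$.

\begin{lemma}\label{lem:cascade}
There is a constant $C_2$ such that with high probability the following holds for all dyadic $k$ and all real $m$ with $m\ge\Lambda^{C_2}$ and $km^{-b}\ge\Lambda^{C_2}$. If $\nu(k)\ge m$, then $\nu(k')\ge m^b\Lambda^{-C_2}$ for some dyadic $k'\ge km^{-b}$.
\end{lemma}

\begin{proof}
Fix dyadic numbers $2\le\ell<k\le N$, and let $u=u_\ell$. For $s\in u\N$, let $Y_s(t)$ be the total size at time $t\ge s$ of the islands that have size greater than $\ell/2$ at time $s$. Let $M\ge2$ be a constant to be chosen. Call $s$ \emph{active} if at time $s$ at least $M(k/\ell)^{1-a}$ islands have a size in $[k/2,2k]$. Call $s$ \emph{successful} if the set
\[ \big\{t\in[s+u/2,s+u]:\ N-Y_s(t)\notin[0,k/4]\big\} \]
has Lebesgue measure at least $u/8$.

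Condition on $\Fcal_s$, suppose that $s$ is active, and fix $t\in[s+u/2,s+u]$. Consider an island with size in $[k/2,2k]$ at time $s$. It is a pure growth chain, killed at rate $\lambda j^{a-1}$ when at size $j$. Its size $V$ at time $t$ is either $0$ or at least $k/2$. On one hand,
\[ \P(V\ne0)\ge\exp\big(-\lambda(k/2)^{a-1}u\big)\ge1/2. \]
On the other hand, by Markov's inequality the pure growth chain exceeds $4k$ by time $t$ with probability at most $(4k)^au/(2k)\le1/2$. Hence
\[ \P(V=0)\ge\tfrac12\big(1-\exp(-\lambda(4k)^{a-1}u/2)\big)\ge c(\ell/k)^{1-a}. \]
It follows that $1-\Lcal(V,k/4)\ge c(\ell/k)^{1-a}$. Now $Y_s(t)$ is a sum of conditionally independent variables. By~\eqref{eq:KR} we can choose $M=M(a,\lambda)$ so that
\[ \P\big(N-Y_s(t)\in[0,k/4]\mid\Fcal_s\big)\le1/2. \]
The Lebesgue measure above is then at most $u/2$ and has conditional mean at least $u/4$. So an active $s$ is successful with conditional probability at least $1/3$.

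Success is $\Fcal_{s+u}$-measurable. The probability that $\lceil\Lambda\rceil$ given consecutive points of $u\N$ are all active and all unsuccessful is therefore at most $(2/3)^\Lambda$. By a union bound, with high probability there is no such run starting before time $N_*$, for any pair $(\ell,k)$. Assume this and $\Gcal$.

Let now $k$ and $m$ be as in the statement, with $\nu(k)\ge m$. Let $\ell$ be the smallest dyadic number with $m(\ell/k)^{1-a}\ge M$, so that
\[ 2km^{-b}\le\ell\le2M^bkm^{-b}. \]
If $C_2$ is large, then $12\Lambda\le\ell<k$ and $2T_\ell\le u_k$. By Lemma~\ref{lem:growth}\ref{f:half}, we have $\sigma\ge2T_\ell$ and every point of $u\N$ in $U=[\sigma-2T_\ell,\sigma-T_\ell]$ is active. As $T_\ell=4\kappa\Lambda^2u$, there is a successful $s$ with $[s,s+u]\subset U$.

For $t\in[s,s+u]$, every island of size greater than $\ell$ at time $t$ is counted in $Y_s(t)$, again by Lemma~\ref{lem:growth}\ref{f:half}. Thus $0\le N-Y_s(t)\le W_t(\ell)$. Success then implies that $W_t(\ell)>k/4$ on a set of measure at least $u/8$, and
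\[ \int_UW_t(\ell)\,\d t\ge\frac{ku}{32}\ge cm^b\ell^{2-a}. \]
We conclude with Lemma~\ref{lem:trace}\ref{t:dep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is contained in Theorem~\ref{thm:cond}. For the lower bound, fix $\mu\in(0,a)$ and $y\in(\mu/a,1)$, and take $\varepsilon$ as in Lemma~\ref{lem:start}. Since $b>1$, there is an integer $r$ with $\mu b^{-r}\le\varepsilon$. Put $\mu_i=\mu b^{i-r}$, and note that
\[ \mu_1+\cdots+\mu_r\le\frac\mu{1-1/b}=\frac\mu a<y. \]
We claim that on the events of Lemmas~\ref{lem:start} and~\ref{lem:cascade} there are dyadic numbers $k_0,\ldots,k_r$ with
\[ \nu(k_i)\ge m_i:=N^{\mu_i}\Lambda^{-d_i}\quad\text{and}\quad k_i\ge\tfrac12N^{y-\mu_1-\cdots-\mu_i}, \]
where $d_0=0$ and $d_{i+1}=bd_i+C_2$. For $i=0$ this follows from Lemma~\ref{lem:start}. If it holds for some $i<r$, then $m_i^b\le N^{\mu_{i+1}}$, so both $m_i$ and $k_im_i^{-b}$ are at least a positive power of $N$. Lemma~\ref{lem:cascade} applies and provides $k_{i+1}$.

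Thus $I_N\ge N^\mu\Lambda^{-d_r}$ with high probability, and $\mu<a$ was arbitrary.
\end{proof}

\section{Scaling limits for $\lambda=1$}\label{sec:one}

When $\lambda=1$, the drift of $n_1$ is $-2(n_1-1)$. Hence
\[ X(t)=e^{2(t\wedge\sigma)}\big(n_1(t\wedge\sigma)-1\big) \]
is a martingale, with $X(0)=N-1$ and $\sigma=\inf\{t:X(t)<0\}$. Its predictable quadratic variation is
\begin{equation}\label{eq:QV}
\langle X\rangle(t)=\int_0^{t\wedge\sigma}e^{4s}\Big[4(n_1(s)-1)+\sum_{j\ge2}(j^a+j^{a+1})n_j(s)\Big]\d s.
\end{equation}
As long as $e^{2t}\le N$, the martingale $X+N$ is non-negative. So for $x>0$,
\begin{equation}\label{eq:sup}
\P\Big(\sup_{t\le\frac12\log N}X(t)\ge xN\Big)\le2/x.
\end{equation}

\subsection{The edge}

We prove Proposition~\ref{prop:edge}. Fix $\varepsilon\in(0,1/8)$ and let $t_\pm=(\frac14\pm\varepsilon)\log N$. We first show that $t_-<\sigma<t_+$ with high probability.

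Let $\rho$ be the first time at which an island has size $L=\lceil\Lambda^{b+1}\rceil$. On $\Gcal$ we have $\rho>\sigma\wedge t_+$, by Lemma~\ref{lem:growth}\ref{f:age}. Before $\sigma\wedge\rho$, the square bracket in~\eqref{eq:QV} lies between $N-1$ and $6NL$. So $\langle X\rangle(t_-\wedge\rho)\le CLN^{2-4\varepsilon}$, and Doob's inequality gives
\begin{equation}\label{eq:early}
\sup_{t\le t_-}|X(t)-N|=o_\P(N).
\end{equation}
In particular $\sigma>t_-$ with high probability.

Let $\vartheta$ be the minimum of $\sigma$, $\rho$, $t_+$ and the first time at which $X\ge N^{1+\varepsilon}$. Up to time $\vartheta$ the jumps of $X$ have size at most $Le^{2t_+}\le N$. Thus $\E\langle X\rangle(\vartheta)\le\E X(\vartheta)^2\le4N^{2+2\varepsilon}$. On $\{\vartheta=t_+\}$ we have $\langle X\rangle(\vartheta)\ge cN^{2+4\varepsilon}$, so this event has vanishing probability. Together with~\eqref{eq:sup}, this shows that $\vartheta=\sigma<t_+$ with high probability.

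Next we count the births. Let $v=\sqrt{\log N}$. Since $A(t)=\int_0^{t\wedge\sigma}e^{-2s}X(s)\,\d s$, the estimates~\eqref{eq:early} and~\eqref{eq:sup} give $A(v)=N/2+o_\P(N)$ and $A(\sigma)-A(v)=O_\P(Ne^{-2v})$. By the law of large numbers for $\Pi$ and Lemma~\ref{lem:good}\ref{g:B},
\[ B(v)=N/2+o_\P(N)\quad\text{and}\quad B(\sigma)-B(v)=o_\P\big(N/(\log N)^b\big). \]

Let $\zeta_i$ be the lifetime of the $i$th island, and let $j(x)$ be the smallest $j$ with $\sum_{l=2}^jE_{1,l}/q_l>x$. Since $p_j=2/j$, we have $\P(\zeta_1>x)=\E(2/j(x))$. The weights $1/q_l$ are at most one, and $\sum_{l=2}^j1/q_l\sim bj^{1-a}$. By Chernoff's bound, $j(x)(b/x)^b$ lies outside a given neighborhood of $1$ with probability at most $Ce^{-cx}$. Hence $\P(\zeta_1>x)\sim2(b/x)^b$ as $x\to\infty$.

Finally, with high probability,
\[ \#\big\{i\le\tfrac{1-\varepsilon}2N:\zeta_i>t_+\big\}\le I_N\le\#\big\{i\le\tfrac{1+\varepsilon}2N:\zeta_i>t_--v\big\}+B(\sigma)-B(v). \]
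The two counts are binomial variables, with means asymptotic to $(1-\varepsilon)N(b/t_+)^b$ and $(1+\varepsilon)N(b/t_-)^b$. Letting $\varepsilon\to0$ completes the proof. \qed

\subsection{The corner}

We prove Theorem~\ref{thm:corner}. Let $S_p=\sum_{j\ge2}j^pn_j$, so that $I_N=S_0(\sigma)$ and $S_1=N-n_1$. Before $\sigma$, the drift of $S_p$ is
\[ 2^p(n_1-1)+\sum_{j\ge2}\big(j(j+1)^p-j^{p+1}-j^p\big)n_j. \]
For $p\in\{2,3,4\}$ this is at most $(p-1)S_p+C(S_{p-1}+N)$. Applying Dynkin's formula to $e^{-(p-1)t}S_p(t)$ stopped at $\sigma$, we get by induction
\begin{equation}\label{eq:mom}
\E\big(S_p(t);\,t<\sigma\big)\le CNe^{(p-1)t},\quad p=1,2,3,4.
\end{equation}
For $p=0$ and $p=2$ the drift gives, for $t\le\sigma$,
\begin{align*}
e^tS_0(t)&=\int_0^te^{-s}X(s)\,\d s+M_0(t),\\
e^{-t}S_2(t)&=(N-1)(1-e^{-t})+3\int_0^te^{-3s}X(s)\,\d s+M_2(t),
\end{align*}
where $M_0$ and $M_2$ are martingales started at $0$ and stopped at $\sigma$. The process $S_0$ makes unit jumps at rate at most $N$, so $\langle M_0\rangle(t)\le Ne^{2t}$. The squared jumps of $S_2$ accumulate at rate at most $C(N+S_4)$, so $\E\langle M_2\rangle(t)\le CNe^t$ by~\eqref{eq:mom}.

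For $v\ge0$ define $t_N(v)$ by $\frac25(e^{5t_N(v)}-1)=Nv$, and define $v_N$ by $t_N(v_N)=\sigma$. Fix $v_0>0$, and put $t_0=t_N(v_0)$ and $t_1=\frac1{10}\log N$. Since $e^{t_0}=O(N^{1/5})$, Doob's inequality shows that $M_0$ and $M_2$ are $o_\P(N)$ uniformly on $[0,t_0]$. By~\eqref{eq:QV} and~\eqref{eq:mom}, $\E\langle X\rangle(t_1)\le CN^{3/2}$. So $X=N+o_\P(N)$ uniformly on $[0,t_1]$, and $\sigma>t_1$ with high probability. By~\eqref{eq:sup}, $X=O_\P(N)$ uniformly on $[0,t_0]$. We conclude that, uniformly in $t\in[t_1,t_0\wedge\sigma]$,
\begin{equation}\label{eq:LLN}
e^tS_0(t)=N+o_\P(N)\quad\text{and}\quad e^{-t}S_2(t)=2N+o_\P(N).
\end{equation}
Inserting this in~\eqref{eq:QV} gives $N^{-2}\langle X\rangle(t_N(v))=v\wedge v_N+o_\P(1)$ for $v\le v_0$.

Let $\beta$ be an independent standard Brownian motion, and set
\[ Y_N(v)=N^{-1}X(t_N(v))+\beta(v)-\beta(v\wedge v_N). \]
This is a martingale. Its predictable quadratic variation is continuous, and converges in probability to $v$ at each time $v$. By~\eqref{eq:mom}, the expected sum of the fourth powers of its jumps on $[0,v_0]$ is at most
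\[ CN^{-4}\int_0^{t_0}e^{8s}Ne^{3s}\,\d s=O(N^{-4/5}), \]
so its largest jump on $[0,v_0]$ tends to zero in $L^2$. These are the hypotheses of the martingale central limit theorem~\cite[Theorem~7.1.4]{EK}, which gives $Y_N\Rightarrow1+\beta$.

Now $v_N=\inf\{v:Y_N(v)<0\}$, and this functional is continuous at almost every path of $1+\beta$. Hence $v_N$ converges in law to the hitting time of $-1$ by $\beta$, which is distributed as $G^{-2}$. Since $v_0$ was arbitrary, \eqref{eq:LLN} yields
\[ I_N=(1+o_\P(1))\,Ne^{-\sigma}=(1+o_\P(1))\,N^{4/5}\Big(\frac2{5v_N}\Big)^{1/5}, \]
and the theorem follows. \qed

\section{A conjecture on the jamming time}\label{sec:conj}

The results above concern the final state, which does not depend on the clock. The duration of the original process~\eqref{eq:model} has the law of
\[ \Theta_N=\int_0^\sigma\frac N{n_1(t)}\,\d t, \]
and in the main regime we can only bound it from below. By the Cauchy--Schwarz inequality, $\Theta_N\ge N\sigma^2/(A(\sigma)+\sigma)$. By~\eqref{eq:cond} and Lemma~\ref{lem:growth}\ref{f:half}, $\sigma\ge u_{N/\Lambda}$ with high probability. By Lemma~\ref{lem:good}, the denominator is $O_\P(N^\lambda\log N)$. So for every $\varepsilon>0$, with high probability $\Theta_N\ge N^{3-2a-\lambda-\varepsilon}$.

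\begin{conjecture*}
If $0\le a<1$ and $1<\lambda\le2-a$, then $\log\Theta_N/\log N\to3-2a-\lambda$ in probability.
\end{conjecture*}

A proof would have to control the periods in which the system comes close to jamming and is then rescued by the shattering of a large island. We also leave open the size of the factor $N^{o(1)}$ in Theorem~\ref{thm:main}.

\appendix

\section{Proof of Lemmas~\ref{lem:good} and~\ref{lem:growth}}\label{app}

\subsection{Proof of Lemma~\ref{lem:good}}

Let $H=\sum_{j\ge2}n_j/p_j$. We have $p_2=1$ and
\[ j^a\Big(\frac1{p_{j+1}}-\frac1{p_j}\Big)-\frac{\lambda j^{a-1}}{p_j}=0, \]
so $H-B$, stopped at $\sigma$, is a martingale. Since $\lambda\ge1$, the sequence $1/(jp_j)$ is non-decreasing, and therefore $H\le1/p_N$ up to time $\sigma$. As $A$ is the compensator of $B$, we get $\E A(\sigma)=\E B(\sigma)\le1/p_N\le CN^\lambda$.

At any time before $\sigma$, either $n_1-1\ge1$ or some island of size at most $N$ is alive. By Wald's identity,
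\[ \E\sigma\le\E A(\sigma)+\E B(\sigma)\sum_{j=2}^Np_j/q_j\le CN^\lambda\log N. \]
The first property of $\Gcal$ follows from Markov's inequality.

Chernoff's bound with parameter $\pm1$ shows that each inequality in~\ref{g:E} and~\ref{g:Z} fails with probability at most $e^{-\Lambda}$, and there are polynomially many of them. In the same way, with high probability
\[ \tfrac12(y-x)-\tfrac12\Lambda\le\Pi(y)-\Pi(x)\le2(y-x)+\tfrac12\Lambda \]
for all integers $0\le x\le y\le N_*+1$. By monotonicity the same holds for all real $0\le x\le y\le N_*$, with $\Lambda$ in place of $\Lambda/2$. This gives~\ref{g:B}. \qed

\subsection{Proof of Lemma~\ref{lem:growth}}

Let $i$ be the label of the island. Let $j'$ be its size at time $t-v$, with $j'=1$ if it is not yet born. Its whole stays at the sizes $j'+1,\ldots,j-1$ lie within $[t-v,t]$, and $q_l\le(1+\lambda)j^a$ for $l\le j$. By Lemma~\ref{lem:good}\ref{g:E},
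\[ \tfrac12(j-j'-1)-\Lambda\le\sum_{l=j'+1}^{j-1}E_{i,l}\le(1+\lambda)vj^a. \]
Thus $j-j'+1\le\kappa vj^a+3\Lambda$, which proves~\ref{f:gain}.

If $j\ge\ell\ge12\Lambda$ and $v\le u_\ell$, then $\kappa vj^a$ and $3\Lambda$ are both at most $j/4$. This proves~\ref{f:half}.

Let now $v$ be the age of the island. Applying~\ref{f:gain} at times just before its birth gives $j\le\kappa vj^a+3\Lambda$, so either $j\le6\Lambda$ or $j^{1-a}\le2\kappa v$. Finally,
\[ v\le\sum_{l=2}^jE_{i,l}/q_l\le\Lambda\sum_{l=2}^jl^{-a}\le b\Lambda j^{1-a}, \]
which completes the proof of~\ref{f:age}. \qed

\begin{thebibliography}{9}

\bibitem{BK} N.~V. Brilliantov and P.~L. Krapivsky. Nonscaling and source-induced scaling behaviour in aggregation model of movable monomers and immovable clusters. \emph{J. Phys. A}, 24:4787--4803, 1991.

\bibitem{BOK} N.~V. Brilliantov, W.~Otieno and P.~L. Krapivsky. Nonextensive supercluster states in aggregation with fragmentation. \emph{Phys. Rev. Lett.}, 127:250602, 2021. arXiv:2111.01281.

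\bibitem{DMK} R.~R. Dyachenko, S.~A. Matveev and P.~L. Krapivsky. Finite size effects in addition and chipping processes. arXiv:2307.13111, 2023.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{Jagers} P.~Jagers. \emph{Branching Processes with Biological Applications}. Wiley, 1975.

\bibitem{KOB} P.~L. Krapivsky, W.~Otieno and N.~V. Brilliantov. Phase transitions in systems with aggregation and shattering. \emph{Phys. Rev. E}, 96:042138, 2017. arXiv:1708.06440.

\bibitem{OBK} W.~Otieno, N.~V. Brilliantov and P.~L. Krapivsky. Supercluster states and phase transitions in aggregation-fragmentation processes. arXiv:2309.03339, 2023.

\bibitem{Rogozin} B.~A. Rogozin. An estimate for concentration functions. \emph{Theory Probab. Appl.}, 6:94--97, 1961.

\end{thebibliography}

\end{document}
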